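\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{G_{n,k,b}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{Exact bandwidth of graphs from the edge clique covering problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_{n,k,b}$ be the graph on the $k$-element subsets of $\{0,\dots,n\}$ of diameter at most $b$ in which two sets are adjacent if their union again has diameter at most $b$. For $b\sim\beta n$, Engel and Hanisch found the asymptotic bandwidth of this graph for some values of $\beta$. For the other values they proved two bounds and conjectured that the upper one is sharp. We give a short proof of their theorem, based on Hall's theorem and the convexity of one counting function. The proof yields the exact bandwidth for all $n$, $k$ and $b$. In particular, the lower bound of Engel and Hanisch is the true asymptotic value, and their conjecture is false.
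\end{abstract}

\section{Introduction}\label{sec:intro}
In the bandwidth problem, the vertices of a graph $G$ have to be placed at distinct integers so that the longest edge is as short as possible. The optimal length is the bandwidth $B(G)$. Its computation is NP-hard \cite{Pap}, and formulas are available only for special families, cf.\ the survey \cite{CCDG}. This paper deals with a family introduced by Engel and Hanisch \cite{EH}. For $1\le k-1\le b\le n$, the graph $\G$ has a vertex for each $k$-element set $X\subseteq\{0,\dots,n\}$ with $\max X-\min X\le b$. Distinct vertices $X,Y$ are adjacent if $\max(X\cup Y)-\min(X\cup Y)\le b$.

If $b=k-1$, there are no edges and the bandwidth is $0$. For $b\ge k$ we define integers $m,d,p,\rho$ by
\[
m=n-k+1,\qquad d=b-k+1,\qquad m=pd+\rho,\quad 0\le\rho<d,
\]
so that $p\ge1$. For integers $\ell\ge0$ we put
\begin{equation}\label{eq:w}
w(\ell)=
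\begin{cases}
\binom{\ell+k}{k}-1&\text{if }\ell\le d,\\[3pt]
\binom{b+1}{k}-1+(\ell-d)\binom{b}{k-1}&\text{if }\ell\ge d.
\end{cases}
\end{equation}
Sections \ref{sec:not} and \ref{sec:basic} contain the notation and two elementary lemmas. In Sections \ref{sec:lower} and \ref{sec:upper} we prove the following formula.

\begin{theorem}\label{thm:exact}
For all integers $2\le k\le b\le n$,
\[
B(\G)=\left\lceil\max\left\{\frac{w(pd)}{p},\ \frac{w(m)+w(d-\rho)}{p+1}\right\}\right\rceil.
\]
\end{theorem}

In Section \ref{sec:linear} we pass to the limit and obtain the main result of Engel and Hanisch \cite[Theorem 2]{EH} in a sharper form.

\begin{theorem}\label{thm:asym}
Fix $k\ge2$ and $\beta\in(0,1]$, and write $1=q\beta+r$ with an integer $q$ and $0\le r<\beta$. Put
\[
c_1=\frac{\beta^k}{k!}\Bigl(k-\frac{k-1}{q}\Bigr),\quad
c_2=\frac{\beta^{k-1}(k-(k-1)\beta)}{(q+1)k!},\quad
c_3=\frac{(\beta-r)^kq^{k-1}}{(q+1)k!}.
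\]
If $n\to\infty$ and $b\sim\beta n$, then
\[
B(\G)\sim c\,n^k,\qquad\text{where } c=\max\Bigl\{c_1,\ c_2+\frac{c_3}{q^{k-1}}\Bigr\}.
\]
Moreover:
\begin{enumerate}[label=\alph*)]
\item If $r\le\frac{q-1}{q^2+q-1}$, then $c=c_1$.
\item If $r>\frac{q-1}{q^2+q-1}$, then $c\le c_2+c_3$, and the inequality is strict for $q\ge2$.
\end{enumerate}
\end{theorem}

For $q\ge2$, Engel and Hanisch proved $B(\G)\sim c_1n^k$ in case a) and $cn^k\lesssim B(\G)\lesssim(c_2+c_3)n^k$ in case b). They conjectured that $c_2+c_3$ is the correct constant in case b). Theorem \ref{thm:asym} contains both of their statements and shows that the conjecture fails for every $k\ge2$ and every $\beta\le\frac12$ belonging to case b). For instance, $k=2$ and $\beta=\frac7{20}$ give $c=\frac{232}{2400}$, whereas $c_2+c_3=\frac{233}{2400}$. Their results for $b\ge\frac{n+k-1}{2}$ and for $b=o(n)$ also follow from Theorem \ref{thm:exact}, as we show in Section \ref{sec:other}.

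The proof in \cite{EH} for $b\sim\beta n$ transfers the problem to the unit square, integrates over polygons, and constructs a separate geometric ordering for each of the two cases. We work in the finite graph and need no such ordering. Each vertex receives an interval of admissible labels, and Hall's theorem \cite{Hall}, the only result that we quote, selects the labels. The new point is the choice of the intervals: their ends come from one piecewise linear function, and convexity reduces Hall's condition to a few inequalities. Assigning intervals of labels is itself a known device in bandwidth algorithms, see Cygan, Kowalik, Pilipczuk and Wykurz \cite{CKPW}, who build on work of Feige and Kilian. Varona \cite{Var} applies Hall's theorem to the recognition of graphs of large bandwidth. The idea of our lower bound is due to Engel and Hanisch, who combine Chv\'atal's diameter argument \cite{Chv} with a suitable clique. We only carry it out without error terms.

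\section{Notation and motivation}\label{sec:not}
For integers $s\le t$, the \emph{interval} $[s,t]$ is the set $\{s,\dots,t\}$, and its \emph{length} is $t-s$. A \emph{proper numbering} of a graph $G=(V,E)$ is a bijection $f:V\to[1,|V|]$. Thus $B(G)$ is the least $K\ge0$ for which some proper numbering satisfies $|f(X)-f(Y)|\le K$ on all edges $\{X,Y\}$. One may equally allow all injections $f:V\to\Z$, because replacing the labels by their ranks increases no difference.

The graphs $\G$ appear when the covering of the edges of a $k$-uniform hypergraph of bandwidth $b$ by weak cliques is reduced to the covering of the vertices of a graph by cliques. The number $B(\G)$ is the largest bandwidth that this reduction can produce from such a hypergraph on $n+1$ vertices, see \cite[Section 2]{EH}.

Until the end of Section \ref{sec:upper} let $2\le k\le b\le n$, and let $V$ be the vertex set of $\G$. The \emph{segment} of $X\in V$ is
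\[
I(X)=[\min X,\ \max X-k+1].
\]
It is a subinterval of $[0,m]$ of length at most $d$. For each $i\in[0,m]$, the vertex $\{i,\dots,i+k-1\}$ has the segment $[i,i]$. Let $\sigma(X,Y)$ be the length of the smallest interval containing $I(X)$ and $I(Y)$. Then distinct vertices $X,Y$ are adjacent iff $\sigma(X,Y)\le d$. Finally, for $[s,t]\subseteq[0,m]$ let
\[
V(s,t)=\{X\in V:\ I(X)\subseteq[s,t]\}.
\]

\section{Some basic properties}\label{sec:basic}
We extend $w$ to all real $\ell\ge0$ by linear interpolation.

\begin{lem}\label{lem:count}
We have $|V(s,t)|=w(t-s)+1$. The function $w$ is increasing and convex, and $w(x)+w(y)\le w(x+y)$ for all $x,y\ge0$.
\end{lem}
\begin{proof}
Clearly $|V(s,s)|=1$ and $w(0)=0$. For $\ell\ge1$, a vertex in $V(s,s+\ell)\setminus V(s,s+\ell-1)$ consists of the element $s+\ell+k-1$ and any $k-1$ of the $\min\{\ell+k-1,b\}$ integers directly below it. The number of these vertices is
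\begin{equation}\label{eq:incr}
\binom{\min\{\ell+k-1,b\}}{k-1}=w(\ell)-w(\ell-1),
\end{equation}
which gives the first assertion. The increments \eqref{eq:incr} are positive and nondecreasing in $\ell$, so $w$ is increasing and convex. The last inequality holds for every convex function with $w(0)=0$.
\end{proof}

\begin{lem}\label{lem:dist}
If $\sigma(X,Y)\le jd$ for an integer $j\ge1$, then $X$ and $Y$ have distance at most $j$.
\end{lem}
\begin{proof}
We use induction on $j$. The case $\sigma(X,Y)\le d$ is clear, so let $\sigma(X,Y)>d$ and hence $j\ge2$. Let $I(X)=[x,y]$ and $I(Y)=[x',y']$ with, say, $x\le x'$. Since $y-x\le d$, we have $\sigma(X,Y)=y'-x$. The vertex $Z$ with segment $[x+d,x+d]$ is adjacent to $X$, and $\sigma(Z,Y)=\max\{y'-x-d,\ y'-x'\}\le(j-1)d$.
\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:exact}}\label{sec:lower}
Theorem \ref{thm:exact} says that $B(\G)$ is the least integer $K$ with
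\begin{align}
w(pd)&\le pK,\label{eq:K1}\\
w(m)+w(d-\rho)&\le(p+1)K.\label{eq:K2}
\end{align}

\begin{lem}\label{lem:lower}
The number $K=B(\G)$ satisfies \eqref{eq:K1} and \eqref{eq:K2}.
\end{lem}
\begin{proof}
Let $f$ be an optimal proper numbering. By Lemma \ref{lem:dist}, for integers $j\ge1$,
\begin{equation}\label{eq:lip}
\sigma(X,Y)\le jd\quad\text{implies}\quad|f(X)-f(Y)|\le jK.
\end{equation}
By Lemma \ref{lem:count}, the smallest and the largest label in $V(s,t)$ differ by at least $w(t-s)$. For $V(0,pd)$ this gives \eqref{eq:K1}, and for the clique $C=V(\rho,d)$ it gives $w(d-\rho)\le K$.

Let $X$ and $Y$ be the first and the last vertex of the numbering, so that $f(Y)-f(X)=w(m)$.

\textbf{Case 1.} Both $X$ and $Y$ lie in $V(\rho,m)$. Since $m-\rho=pd$, we get $w(m)\le pK$ from \eqref{eq:lip}. Adding $w(d-\rho)\le K$ yields \eqref{eq:K2}.

\textbf{Case 2.} One of them does not. Reversing $f$ if necessary, we may assume that it is $X$. Let $Z$ and $Z'$ be the first and the last vertex of $C$. The segment of $X$ starts before $\rho$, so each of $I(X)$ and $I(Z')$ starts at or after $\min X$ and ends at or before $\min X+d$. Hence $\sigma(X,Z')\le d$. Further, with $I(Y)=[x,y]$,
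\[
\sigma(Z,Y)\le\max\{y,d\}-\min\{x,\rho\}\le\max\{d,\ y-\rho\}\le pd.
\]
Now \eqref{eq:lip} gives
\[
w(m)+w(d-\rho)\le f(Y)-f(X)+f(Z')-f(Z)\le pK+K.\qedhere
\]
\end{proof}

\section{Proof of the upper bound in Theorem \ref{thm:exact}}\label{sec:upper}
Let $K$ be an integer satisfying \eqref{eq:K1} and \eqref{eq:K2}. A vertex with segment $[x,y]$ will be labelled between $\lfloor F(x)\rfloor$ and $\lfloor F(y)\rfloor$, where $F$ is the following function.

\begin{lem}\label{lem:F}
There is a function $F:\R\to\R$ such that $F(t+d)=F(t)+K$ for all $t$ and
\begin{equation}\label{eq:F}
F(t)-F(s)\ge w(t-s)\qquad\text{for }0\le s\le t\le m.
\end{equation}
\end{lem}
\begin{proof}
Let $A=\max\{w(\rho),\ w(m)-pK\}$. Put
\[
F(id)=iK,\qquad F(id+\rho)=iK+A\qquad(i\in\Z),
\]
and interpolate linearly between consecutive ones of these points, which we call \emph{nodes}. If $\rho=0$, then $A=0$ by \eqref{eq:K1}, so the definition is consistent. Obviously $F(t+d)=F(t)+K$.

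Both $0$ and $m$ are nodes. Hence the lines on which $s$ or $t$ is a node cut the triangle $0\le s\le t\le m$ into rectangles and triangles whose corners are pairs of nodes. On each piece, $F(t)-F(s)$ is affine and $w(t-s)$ is convex. So it suffices to prove \eqref{eq:F} for nodes $s,t$, that is, to prove for integers $j$ that
\begin{align}
w(jd)&\le jK&&(0\le j\le p),\label{eq:n1}\\
w(jd+\rho)&\le jK+A&&(0\le j\le p),\label{eq:n2}\\
w(jd-\rho)&\le jK-A&&(1\le j\le p).\label{eq:n3}
\end{align}
By convexity again, only the two extreme values of $j$ have to be checked in each line. Thus \eqref{eq:n1} follows from \eqref{eq:K1}, and \eqref{eq:n2} from the definition of $A$.

If $A=w(\rho)$, then \eqref{eq:n3} holds because $w(jd-\rho)+w(\rho)\le w(jd)\le jK$. If $A=w(m)-pK$, then \eqref{eq:n3} reads
\[
w(pd+\rho)+w(jd-\rho)\le(p+j)K.
\]
For $j=1$ this is \eqref{eq:K2}. For $j=p\ge2$ we have $pd-\rho\ge d$. As $w(\ell)$ is affine for $\ell\ge d$, the left side then equals $2w(pd)$, and \eqref{eq:K1} applies.
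\end{proof}

Hall's theorem \cite{Hall} states that a finite family of finite sets $L(X)$, $X\in V$, has distinct representatives $f(X)\in L(X)$ if $|\bigcup_{X\in S}L(X)|\ge|S|$ for every $S\subseteq V$.

\begin{lem}\label{lem:upper}
We have $B(\G)\le K$.
\end{lem}
\begin{proof}
Let $g(t)=\lfloor F(t)\rfloor$ for $t\in[0,m]$. Since $K$ and the values of $w$ at integers are integers, $g$ inherits both properties in Lemma \ref{lem:F}. In particular, $g$ is increasing. For a vertex $X$ with $I(X)=[x,y]$ let $L(X)=[g(x),g(y)]$.

Let $S\subseteq V$, and split $\bigcup_{X\in S}L(X)$ into maximal intervals. For such an interval $J$ let $S_J=\{X\in S:L(X)\subseteq J\}$. The sets $S_J$ partition $S$. If $[s,t]$ is the smallest interval containing the segments of all vertices in $S_J$, then $g(s),g(t)\in J$, and hence
\[
|J|\ge g(t)-g(s)+1\ge w(t-s)+1=|V(s,t)|\ge|S_J|.
\]
Summation over $J$ gives Hall's condition. So there is an injection $f:V\to\Z$ with $f(X)\in L(X)$ for all $X$.

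The segments of two adjacent vertices lie in a common interval $[s,s+d]\subseteq[0,m]$. Their labels therefore lie in $[g(s),g(s+d)]$, which has length $K$.
\end{proof}

Lemmas \ref{lem:lower} and \ref{lem:upper} prove Theorem \ref{thm:exact}.

\section{Asymptotic bandwidth for $b\sim\beta n$}\label{sec:linear}
\begin{proof}[Proof of Theorem \ref{thm:asym}]
We first compare the constants. Put $z=q(\beta-r)/\beta$ and $\lambda=\beta^k/(q(q+1)k!)$. Then $0<z\le q$, and $1=q\beta+r$ gives
\[
c_1-c_2=\lambda\bigl(1+k(z-1)\bigr),\qquad c_3=\lambda z^k,\qquad
z\ge1\iff r\le\frac{q-1}{q^2+q-1}.
\]
If $z\ge1$, then $z^k/q^{k-1}\le z\le1+k(z-1)$, which proves a). If $z<1$, then $1+k(z-1)<z^k$ by Bernoulli's inequality, so $c_1<c_2+c_3$. Since $c_3>0$, this proves b).

Now let $n\to\infty$. By \eqref{eq:w}, $\ell/n\to x$ implies $w(\ell)/n^k\to W(x)$, where $W$ is the convex function
\[
W(x)=\frac1{k!}
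\begin{cases}
x^k&\text{if }0\le x\le\beta,\\
\beta^{k-1}(kx-(k-1)\beta)&\text{if }x\ge\beta.
\end{cases}
\]
Since $m/d\to q+r/\beta$, for every large $n$ either $p=q$, or $r=0$ and $p=q-1$. Along the $n$ with $p=q$ we have $\rho/n\to r$, and the two fractions in Theorem \ref{thm:exact}, divided by $n^k$, tend to
\[
\frac{W(q\beta)}{q}=c_1\qquad\text{and}\qquad
\frac{W(1)+W(\beta-r)}{q+1}=c_2+\frac{c_3}{q^{k-1}}.
\]
Along the $n$ with $p=q-1$ we have $q\beta=1$ and $\rho/n\to\beta$. The second limit is then $W(q\beta)/q=c_1$, and the first is $W((q-1)\beta)/(q-1)$, which is at most $c_1$ by convexity. Here $c_1=c$ by a). In both cases $B(\G)/n^k\to c$.
\end{proof}

\section{Bandwidth for $b\ge\frac{n+k-1}{2}$ and for $b=o(n)$}\label{sec:other}
For completeness we also deduce \cite[Theorem 1]{EH}.

\begin{corollary}
Let $k$ be fixed and $1\le k-1\le b\le n$.
\begin{enumerate}[label=\alph*)]
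\item For $b\ge\frac{n+k-1}{2}$ we have
\[
B(\G)=\left\lceil\frac{(n+1)\binom{b}{k-1}-(k-1)\binom{b+1}{k}+\binom{2b-n+1}{k}-2}{2}\right\rceil.
\]
\item For $b=o(n)$ we have $B(\G)=(1-o(1))k\binom bk$. For $b=o(n^{1/(k+1)})$ we have $B(\G)=k\binom bk$ once $n$ is large enough.
\end{enumerate}
\end{corollary}
\begin{proof}
If $b=k-1$, which in a) forces $n=k-1$, both sides of each formula vanish. So let $b\ge k$.

a) The assumption means $m\le2d$. If $m<2d$, then $p=1$ and $d-\rho=2d-m$, and by convexity the maximum in Theorem \ref{thm:exact} is attained by the second fraction. If $m=2d$, then $p=2$ and $\rho=0$, and it is attained by the first because $2w(d)\le w(2d)$. In both cases $B(\G)=\lceil(w(m)+w(2d-m))/2\rceil$. It remains to insert \eqref{eq:w} and to use $(b+1)\binom b{k-1}=k\binom{b+1}k$.

b) Let $M=k\binom bk=d\binom b{k-1}$. By \eqref{eq:incr}, $w(\ell)\le\ell M/d$ for all $\ell$, and $w(pd)\ge(p-1)M$. Hence Theorem \ref{thm:exact} gives $M-M/p\le B(\G)\le M$. If $b=o(n)$, then $p\to\infty$. If $b=o(n^{1/(k+1)})$, then $M/p=O(b^{k+1}/n)$ is eventually less than $1$.
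\end{proof}

\section{Open problems}
Our verification of Hall's condition depends on the linear order of the ground set. This suggests the following question.

\begin{prob}
Determine the bandwidth of the cyclic version of $\G$, in which the ground set is $\Z/(n+1)\Z$ and a set has diameter at most $b$ if it lies among $b+1$ cyclically consecutive elements.
\end{prob}

\begin{thebibliography}{9}

\bibitem{CCDG}
P.~Z. Chinn, J.~Chv\'atalov\'a, A.~K. Dewdney, N.~E. Gibbs, The bandwidth problem for graphs and matrices---a survey, J. Graph Theory 6 (1982) 223--254.

\bibitem{Chv}
V.~Chv\'atal, A remark on a problem of Harary, Czechoslovak Math. J. 20 (1970) 109--111.

\bibitem{CKPW}
M.~Cygan, \L.~Kowalik, M.~Pilipczuk, M.~Wykurz, Exponential-time approximation of hard problems, arXiv:0810.4934 (2008).

\bibitem{EH}
K.~Engel, S.~Hanisch, Bandwidth of graphs resulting from the edge clique covering problem, Electron. J. Combin. 25~(4) (2018) P4.49. Theorem and section numbers refer to arXiv:1605.00450.

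\bibitem{Hall}
P.~Hall, On representatives of subsets, J. London Math. Soc. 10 (1935) 26--30.

\bibitem{Pap}
C.~H. Papadimitriou, The NP-completeness of the bandwidth minimization problem, Computing 16 (1976) 263--270.

\bibitem{Var}
L.~M.~B. Varona, A polynomial-time algorithm for recognizing high-bandwidth graphs, arXiv:2602.01755 (2026).

\end{thebibliography}

\end{document}
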